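\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\title[Lehmer's problem for Drinfeld modules]{The component module of a Drinfeld module and Lehmer's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\hh}{\hat{h}_\phi}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
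\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
The analogue of Lehmer's Conjecture for a Drinfeld module $\phi$ over a global function field predicts that a non-torsion point of degree $d$ has canonical height at least $c/d$. We prove the lower bound $c/d^{1+2/r}$ for every Drinfeld module of rank $r\geq 3$ which has a place of potentially stable reduction of rank $r-1$. Almost all Drinfeld modules have such a place. The bound holds for all algebraic points, in generic and in finite characteristic, and requires neither complex multiplication nor supersingular primes.

We also prove a lower bound which does not involve the degree, but only the wild ramification index at the bad place. In both results the exponent tends to the best possible value as the rank grows. The proofs use Fourier analysis on the component module of the filled Julia set.
\end{abstract}

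\maketitle

\section{Introduction}
\label{sec:intro}

Let $E$ be an elliptic curve over a number field. The elliptic version of Lehmer's Conjecture asserts that a non-torsion point of degree $d$ on $E$ has N\'{e}ron--Tate height at least $c/d$. When $E$ has complex multiplication, Laurent~\cite{laurent} proved this up to logarithmic factors, by adapting the Frobenius congruences of Dobrowolski~\cite{dob}. The classical bounds which do without lifts of Frobenius are much weaker. Ignoring logarithms, Masser~\cite{masser} obtained $d^{-3}$, and for curves with non-integral $j$-invariant Hindry and Silverman~\cite{hs} obtained $d^{-2}$, which David~\cite{david} improved to $d^{-15/8}$.

Now let $\phi$ be a Drinfeld module over a global function field $L$, and let $\hh$ be the canonical height introduced by Denis~\cite{denis}. For $x\in\overline{L}$ we write $d(x)=[L(x):L]$.

\begin{conjecture}[Denis~\cite{denis}; see also~\cite{ghioca2}]\label{conj:denis}
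There is a constant $c>0$, depending only on $\phi/L$, such that $\hh(x)\geq c/d(x)$ for every non-torsion $x\in\overline{L}$.
\end{conjecture}

The known results divide in the same way as for elliptic curves. Bounds of Dobrowolski's quality were proven by Denis~\cite{denis} for separable points of the Carlitz module, by Demangos~\cite{demangos} for modules with a positive density of supersingular primes, and by Bosser and Galateau~\cite{bg} for modules with complex multiplication. Without such hypotheses there are bounds which decay polynomially in $d(x)$, due to Ghioca~\cite{ghioca2} in finite characteristic and to Bosser and Galateau~\cite{bg}. There are also stronger results for special points, such as those in abelian extensions~\cite{dp}. As far as we know, every earlier bound which applies to all points and has an exponent close to $1$ depends on a lift of Frobenius.

We show here that a single place of bad reduction can be used instead.

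\begin{theorem}\label{th:main}
Let $\phi/L$ be a Drinfeld module of rank $r\geq 3$, of any characteristic, which has potentially stable reduction of rank $r-1$ at some finite place $v$ of $L$. Then there is a constant $c>0$ such that
\[\hh(x)\geq \frac{c}{d(x)^{1+2/r}}\]
for every non-torsion $x\in\overline{L}$.
\end{theorem}

The hypothesis asks for the mildest possible kind of bad reduction, and it is usually satisfied.

\begin{corollary}\label{cor:almostall}
Let $r\geq 3$, and let $\phi$ be the Drinfeld $\FF_q[T]$-module over $\FF_q(T)$ given by
\[\phi_T(x)=Tx+a_1x^q+\cdots+a_rx^{q^r},\qquad a_i\in\FF_q[T],\quad a_r\neq 0.\]
The bound of Theorem~\ref{th:main} holds if some prime factor of $a_r$ does not divide $a_{r-1}$. Among the tuples $(a_1, \dots, a_r)$ with entries of degree at most $n$, the proportion with this property tends to $1$ as $n\to\infty$.
\end{corollary}

The method also gives a bound in which the degree does not appear. Let $p$ be the characteristic of the field $L$, and let $e_v(x)$ be the largest power of $p$ which divides the ramification index of some place of $L(x)$ above $v$.

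\begin{theorem}\label{th:wild}
Under the hypotheses of Theorem~\ref{th:main}, there is a constant $c>0$ such that
\[\hh(x)\geq \frac{c}{e_v(x)^{(r+2)/(r-1)}}\]
for every non-torsion $x\in\overline{L}$.
\end{theorem}

The exponent in Theorem~\ref{th:main} cannot be taken below $1$, and that in Theorem~\ref{th:wild} cannot be taken below $r/(r-1)$ (see Remark~\ref{rem:sharp}). Both are therefore within a factor $1+2/r$ of the truth. We do not prove Conjecture~\ref{conj:denis} itself, and the argument says nothing in ranks $1$ and $2$, or about modules with no place at which the rank drops by exactly one.

Our starting point is the component module of the filled Julia set, introduced by Ingram~\cite{ingram} in his study of uniform bounds for torsion. For $A=\FF_q[T]$, with fraction field $K$, he showed that if the rank drops by $s$ at $v$, then the component module over $\CC_v$ is isomorphic to $(K/A)^s$. The case $s=1$ is special, because every continuous character of $K/A$ then has the form $z\mapsto\chi(bz)$, for one fixed $\chi$ and some $b\in A$. The $b$th Fourier coefficient of the Galois orbit of $x$ is thus the \emph{first} Fourier coefficient of the Galois orbit of $\phi_b(x)$. Estimating it in this way is much more efficient than applying an equidistribution theorem to $x$ itself. It shows that if $\hh(x)$ is small compared with $R^{-r-2}$, then a proportion of about $1/R$ of the conjugates of $x$ lie at distance about $1/R$ from the identity component. On the other hand, a point at that distance generates an extension with ramification index at least of order $R^{r-1}$, and all of its local conjugates lie at the same distance. Hence $R^{r-1}\ll d(x)/R$, which is Theorem~\ref{th:main}.

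The general idea of playing the distribution of points at a bad place against ramification is not new. For elliptic curves it appears in~\cite{baker, bp, david, hs, pottmeyer}, and for Drinfeld modules the relation between local heights and ramification was studied by Ghioca~\cite{ghioca1, ghioca2}. Our equidistribution estimate, in the separable case, is a version of the one of Favre and Rivera-Letelier~\cite{frl}, and the passage from Fourier coefficients to small balls is the ultrametric form of the Erd\H{o}s--Tur\'{a}n inequality.

Section~\ref{sec:prelims} fixes notation. In Section~\ref{sec:local} we use Tate uniformization to construct the character $\chi$, and in Section~\ref{sec:equi} we bound its average over a Galois orbit. In Section~\ref{sec:global} we locate a highly ramified conjugate, control the degrees of the points $\phi_b(x)$, and prove the results stated above.

\section{Notation and preliminaries}
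\label{sec:prelims}

\subsection{Drinfeld modules}
Let $K$ be a global function field with constant field $\FF_q$, let $\infty$ be a place of $K$, and let $A$ be the ring of functions regular away from $\infty$. We normalize the absolute value on the completion $K_\infty$ by $|a|_\infty=\#(A/aA)$ for non-zero $a\in A$. Every non-zero fractional ideal is discrete and cocompact in $K_\infty$. For real $R\geq 1$ we set
\[A_R=\{b\in A:|b|_\infty\leq R\},\]
a finite additive group. Write $\Nm\gfrak=\#(A/\gfrak)$ for a non-zero ideal $\gfrak$. By the Riemann--Roch Theorem we have $\#A_R\asymp R$, the ideal $\gfrak$ contains a non-zero element $g$ with $|g|_\infty\ll\Nm\gfrak$, and it contains $O(R/\Nm\gfrak)$ non-zero elements of $A_R$. We will also use the divisor bound: a non-zero $l\in A$ lies in $O_\epsilon(|l|_\infty^\epsilon)$ ideals.

Let $L$ be a global function field with a ring homomorphism $i:A\to L$, which need not be injective. A Drinfeld $A$-module of rank $r$ over $L$ is a ring homomorphism $a\mapsto\phi_a$ from $A$ to the additive polynomials over $L$, such that $\phi_a$ has linear coefficient $i(a)$ and degree $|a|_\infty^r$. A place $v$ of $L$ is \emph{finite} if the elements of $i(A)$ are integral at $v$. At such a place, $\phi$ has \emph{stable reduction of rank $r'$} if all of the $\phi_a$ have integral coefficients, and they reduce to a Drinfeld module of rank $r'$. The reduction is \emph{potentially stable of rank $r'$} if this holds after a finite extension of $L$ and an isomorphism.

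\subsection{Heights and valuations}
Logarithms are taken to the base $q$. For a place $w$ of $L$ we set $|c|_w=q^{-\deg(w)\operatorname{ord}_w(c)}$, so that $\sum_w\log|c|_w=0$ for $c\in L^*$. Let $\CC_w$ be the completion of an algebraic closure of $L_w$, and fix an embedding $\overline{L}\subseteq\CC_w$. By a \emph{disk} we always mean a closed disk.

The \emph{conjugates} of $x\in\overline{L}$ are the roots of its minimal polynomial over $L$. We write $\nu_x$ for the probability measure which gives mass $1/d(x)$ to each root, counted with multiplicity. The image of $\nu_x$ under $\phi_b$ is $\nu_{\phi_b(x)}$.

Fix a non-constant $T\in A$ with $i(T)\neq 0$, and let $P=|T|_\infty^r$. The Green's functions and the canonical height are
\[G_w(y)=\lim_{n\to\infty}P^{-n}\log^+|\phi_{T^n}(y)|_w\qquad\text{and}\qquad\hh(x)=\sum_w\int G_w\,d\nu_x.\]
This agrees with the usual height up to a constant factor. We recall the following facts from~\cite{denis, poonen}. The function $G_w$ is non-negative and satisfies $G_w\circ\phi_a=|a|_\infty^rG_w$, so that $\hh\circ\phi_a=|a|_\infty^r\hh$. The difference $G_w-\log^+|\cdot|_w$ is bounded on $\CC_w$, and it vanishes if $\phi_T$ has integral coefficients and unit leading coefficient at $w$. By the Northcott property, $\hh$ has a positive lower bound on the non-torsion points of any bounded degree.

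For each place $w$, we set $T_w=T$ if $|i(T)|_w\geq 1$, and $T_w=T+1$ otherwise. Then $|i(T_w)|_w\geq 1$, and $\phi_{T_w}$ is a separable polynomial with the same degree and leading coefficient as $\phi_T$.

If we replace $L$ by a finite extension $L'$, and $v$ by a place above it, then $\hh$ is multiplied by a constant, $d(x)$ does not increase, and $e_v(x)$ increases by a factor of at most $[L':L]$. Isomorphisms defined over $L$ preserve all three quantities. So \emph{we assume from now on that $r\geq 3$ and that $\phi$ has stable reduction of rank $r-1$ at $v$}. Implied constants depend only on $\phi/L$, on $v$, and on auxiliary choices which are made once and for all. They never depend on $x$ or $R$.

\section{Tate uniformization and the component module}
\label{sec:local}

Let $\Ocal_v$ be the ring of integers of $\CC_v$. We use the following case of Drinfeld's uniformization theorem~\cite[Proposition~7.2]{drinfeld}.

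\begin{theorem}[Drinfeld]\label{th:tate}
There exist a Drinfeld module $\psi$ over $\Ocal_v$ of rank $r-1$ with good reduction, and a projective submodule $\Lambda\subseteq\psi(\CC_v)$ of rank one meeting every disk in a finite set, such that
\[\exp_\Lambda(u)=u\prod_{0\neq\omega\in\Lambda}\left(1-\frac{u}{\omega}\right)\]
is a surjective homomorphism of $A$-modules $\psi(\CC_v)\to\phi(\CC_v)$, with kernel $\Lambda$.
\end{theorem}

Since $\psi$ has good reduction, $\Ocal_v$ is a submodule of $\psi(\CC_v)$, and
\[\log^+|\psi_a(u)|_v=|a|_\infty^{r-1}\log^+|u|_v.\]
The quotient $V=\psi(\CC_v)/\Ocal_v$ is therefore torsion-free. It is also divisible, and so it is a $K$-vector space. The intersection $\Lambda\cap\Ocal_v$ is a finite submodule of $\Lambda$, hence trivial, and we regard $\Lambda$ as a submodule of $V$.

Let $\omega_0$ be a non-zero element of $\Lambda$ of least absolute value, and let $\ell=\log|\omega_0|_v$, a positive rational number. The formula
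\[\|u\|=\left(\ell^{-1}\log^+|u|_v\right)^{1/(r-1)}\]
defines an ultrametric norm on $V$, with $\|zu\|=|z|_\infty\|u\|$ for $z\in K$. We identify $K$ with the line $K\omega_0\subseteq V$. Then $\|z\|=|z|_\infty$ on $K$, and $\Lambda$ is a fractional ideal whose non-zero elements have norm at least $1$. The quotient $K/\Lambda$ plays the role of the component module of~\cite{ingram}. Conjugates of a point of small height need not belong to the filled Julia set, however, so we must also allow points which are merely near it.

\begin{definition}
A \emph{lift} of $y\in\CC_v$ is the image $\tilde{y}\in V$ of an element of $\exp_\Lambda^{-1}(y)$. The lifts of $y$ form a coset of $\Lambda$. We write $\|y\|$ for the least norm of a lift of $y$, and we set
\[\delta(y)=\inf_{z\in K}\|\tilde{y}-z\|,\]
which does not depend on the lift.
\end{definition}

\begin{lemma}\label{lem:local}
Let $y\in\CC_v$.
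\begin{enumerate}
\item\label{item:norm} We have $\ell\|y\|^{r-1}\leq\log^+|y|_v$, with equality if $\|y\|<1$.
\item\label{item:delta} If $R\geq 1$ and $G_v(y)\leq R^{-r}$, then $\delta(y)\ll 1/R$.
\item\label{item:cover} The lifts of torsion points lie in $K$. For each $t>1$, the torsion submodule of $\phi(\CC_v)$ is covered by finitely many disks of radius $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u\in\exp_\Lambda^{-1}(y)$ of least absolute value, so that $\|y\|=\|u\|$. For non-zero $\omega\in\Lambda$ we have $|\omega-u|_v\geq|u|_v$, and hence $|\omega-u|_v\geq|\omega|_v$. The product defining $\exp_\Lambda$ now shows that $|y|_v\geq|u|_v$. If $\|y\|<1$, then $|u|_v<|\omega_0|_v$, so every factor $1-u/\omega$ is a unit. This proves~\eqref{item:norm}.

For~\eqref{item:delta}, let $a$ be the power of $T$ with $R/|T|_\infty<|a|_\infty\leq R$. Then $G_v(\phi_a(y))\leq 1$, and so by~\eqref{item:norm} we have
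\[|a|_\infty\delta(y)=\delta(\phi_a(y))\leq\|\phi_a(y)\|\ll 1.\]

Finally, if $\phi_b(y)=0$ with $b\neq 0$, then $b\tilde{y}\in\Lambda$, and so $\tilde{y}\in K$. Since $K_\infty/\Lambda$ is compact, for any $\epsilon\in(0,1)$ the torsion points fall into finitely many classes, within each of which $\|y-y'\|\leq\epsilon$. By~\eqref{item:norm}, this inequality implies $\log|y-y'|_v\leq\ell\epsilon^{r-1}$.
\end{proof}

Fix a continuous character $\chi:K_\infty\to\CC^*$ which is trivial on $\Lambda$ but not on $T_v^{-1}\Lambda$. Fix also $\eta\in(0,1)$ such that $\chi(z)=1$ whenever $|z|_\infty\leq\eta$.

\begin{definition}
If $\delta(y)<\eta$, choose a lift $\tilde{y}$ and $z\in K$ with $\|\tilde{y}-z\|<\eta$, and set $\chi_\phi(y)=\chi(z)$. This is independent of the choices. If $\delta(y)\geq\eta$, set $\chi_\phi(y)=0$.
\end{definition}

The function $\chi_\phi:\CC_v\to\CC$ is a character on the subgroup $\{\delta<\eta\}$, which contains all torsion points. It is non-trivial on $\phi[T_v]$, because every element of $T_v^{-1}\Lambda$ is a lift of a point of $\phi[T_v]$. We also have
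\begin{equation}\label{eq:locconst}
\chi_\phi(y+y')=\chi_\phi(y)\qquad\text{for all }y\in\CC_v,\text{ whenever }\|y'\|<\eta.
\end{equation}

The next lemma says that the multiples of this one character are enough to detect small balls. It is here that we need $\Lambda$ to have rank one.

\begin{lemma}\label{lem:dual}
There exist a fractional ideal $\Lambda'\supseteq\Lambda$ and, for each $R\geq 1$, a number $\rho_R\asymp 1/R$, such that for $z\in K_\infty$,
\[\chi(bz)=1\text{ for all }b\in A_R\quad\Longleftrightarrow\quad\dist(z,\Lambda')\leq\rho_R.\]
\end{lemma}

\begin{proof}
The pairing $(b,z)\mapsto\chi(bz)$ identifies $K_\infty$ with its Pontryagin dual. Let $\Lambda'$ be the annihilator of $A$. This is an $A$-module containing $\Lambda$, and it is discrete because $A$ is cocompact. Hence $\Lambda$ has finite index in $\Lambda'$, and $\Lambda'$ is a fractional ideal. The annihilator of the ball $\{|b|_\infty\leq R\}$ in $K_\infty$ is a ball $\{|z|_\infty\leq\rho_R\}$, with $\rho_R\asymp 1/R$. The annihilator of $A_R$ is the closure of the sum of these two annihilators, and the sum is open, hence already closed.
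\end{proof}

We fix a non-zero $b_0\in A$ with $b_0\Lambda'\subseteq\Lambda$.

\section{Equidistribution on the component module}
\label{sec:equi}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:equi}
For every $x\in\overline{L}$ we have
\[\left|\int\chi_\phi\,d\nu_x\right|\ll\hh(x)^{1/2}+d(x)^{-2/5}.\]
\end{proposition}

For separable $x$ this comes from the product formula applied to a discriminant, as in~\cite{frl}. For inseparable $x$ the discriminant vanishes, and we will differentiate the coefficients of the minimal polynomial instead. Fix $s\in L$ such that $L/\FF_q(s)$ is finite and separable, and let $\partial=d/ds$. This derivation extends uniquely to $L^{\mathrm{sep}}$, and its kernel on $L$ is $L^p$.

\begin{lemma}\label{lem:derivation}
For each place $w$ there is a constant $C_w$ such that $|\partial c|_w\leq C_w|c|_w$ whenever $c\in L(\xi)$ and $\xi\in\phi[T_w^n]$ for some $n$.
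\end{lemma}

\begin{proof}
By Hensel's Lemma, there is a unique $\FF_q$-algebra homomorphism $c\mapsto c^\sharp$ from $L^{\mathrm{sep}}$ to $L^{\mathrm{sep}}[[Z]]$ with $s^\sharp=s+Z$ and $c^\sharp\equiv c\pmod Z$. It satisfies $c^\sharp=c+(\partial c)Z+\cdots$. Let $\Acal_t$ be the Banach algebra of power series over $\CC_w$ which converge on $|Z|_w\leq t$, with its Gauss norm $|\cdot|_t$. It suffices to find $t>0$, independent of $\xi$, such that $L(\xi)^\sharp\subseteq\Acal_t$. Indeed, every non-zero $c\in L(\xi)$ then maps to a unit of $\Acal_t$, and the constant term of a unit dominates the others, so that $t|\partial c|_w\leq|c|_w$.

If $t$ is less than the distance from $s$ to $\overline{\FF}_q$ in $\CC_w$, which is positive, then $s-\alpha+Z$ is a unit of $\Acal_t$ for every $\alpha\in\overline{\FF}_q$. Thus $\FF_q(s)^\sharp\subseteq\Acal_t$. The implicit function theorem, applied to a primitive element of $L/\FF_q(s)$, shows that $L^\sharp\subseteq\Acal_t$ for all sufficiently small $t$.

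Write $f(u)=\phi_{T_w}(u)=\sum_{j\geq 0}c_ju^{q^j}$, and let $f^\sharp$ be the additive polynomial with coefficients $c_j^\sharp$. Choose $\beta>0$ with $|c_j|_w\beta^{q^j-1}<1$ for all $j\geq 1$. The torsion points are bounded in $\CC_w$, so after decreasing $t$ we have $|f^\sharp(\xi)-f(\xi)|_t\leq\beta$ for every torsion point $\xi$. For $\xi\in\phi[T_w^n]$, the series $u_\xi=\xi^\sharp-\xi$ has no constant term, and
\[f^\sharp(u_\xi)=u_{f(\xi)}-\bigl(f^\sharp(\xi)-f(\xi)\bigr).\]
Let $\mathcal{B}=\{u\in Z\Acal_t:|u|_t\leq\beta\}$. We have $|c_j^\sharp|_t=|c_j|_w$, and $c_0^\sharp$ is a unit of norm at least $1$. The contraction principle therefore shows that $f^\sharp(u)=h$ has a solution $u\in\mathcal{B}$ for each $h\in\mathcal{B}$. This is the only solution in $Z\CC_w[[Z]]$, since $c_0\neq 0$. By induction on $n$, starting from $u_0=0$, we obtain $u_\xi\in\mathcal{B}$. Hence $L[\xi]^\sharp\subseteq\Acal_t$, as required.
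\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Let $S$ be a finite set of places containing $v$, such that for $w\notin S$ the coefficients of $\phi_T$ are integral, its leading coefficient is a unit, and $\partial$ preserves the valuation ring of $w$ in $L$. Write $d=d(x)$, $\nu=\nu_x$, and $g_w=\int G_w\,d\nu$. Let $n\geq 1$ be the least integer with $P^n\geq d$.

\medskip
\noindent\textbf{Step 1: local energies.}
Fix $w\in S$. Let $F=\phi_{T_w^n}$, let $H_w$ be its set of $P^n$ distinct roots, and let $\mu_w$ be the uniform probability measure on $H_w$. The leading coefficient $\Delta_n$ of $F$ is an $S$-unit which does not depend on $w$. So the numbers $\gamma_w=-P^{-n}\log|\Delta_n|_w$ satisfy $\sum_{w\in S}\gamma_w=0$.

Let $\epsilon_w>0$ be the radius for which $\sup_{|u|_w\leq\epsilon_w}|F(u)|_w=1$. Since $|\phi_{T_w}(u)|_w\ll|u|_w$ on the unit disk, we have $-\log\epsilon_w\leq O(n)$. Since the reduction at $v$ is stable, $\epsilon_v=1$. Define
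\[\varrho_w(y)=\max\{\epsilon_w,\dist(y,H_w)\},\qquad k_w(y,y')=\log\max\{|y-y'|_w,\varrho_w(y),\varrho_w(y')\}.\]
By the ultrametric inequality, either one of the last two terms may be omitted from the maximum defining $k_w$.

Let $\Dcal_{w,t}$ be the set of disks of radius $t$ which meet $H_w$. For $t\geq\epsilon_w$, we have $k_w(y,y')\leq\log t$ if and only if $y$ and $y'$ lie in a common disk of $\Dcal_{w,t}$. Since $m_w=\nu-\mu_w$ has total mass zero, it follows that
\[-\iint k_w\,dm_w\,dm_w=\int_{\epsilon_w}^\infty\sum_{D\in\Dcal_{w,t}}m_w(D)^2\,d\log t.\]
We denote this non-negative quantity by $E_w$.

The supremum norm on a disk is multiplicative, and $F$ is additive, so
\[|\Delta_n|_w\prod_{\xi\in H_w}\max\{|y-\xi|_w,\epsilon_w\}=\sup_{|u|_w\leq\epsilon_w}|F(y)+F(u)|_w=\max\{|F(y)|_w,1\}.\]
In other words,
\[\int k_w(y,\xi)\,d\mu_w(\xi)=P^{-n}\log^+|F(y)|_w+\gamma_w.\]
The right-hand side equals $\gamma_w$ on $H_w$, and it equals $G_w(y)+\gamma_w+O(1/d)$ everywhere. Expanding the double integral which defines $E_w$, we find that
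\begin{equation}\label{eq:energy}
\iint k_w\,d\nu\,d\nu=2g_w+\gamma_w-E_w+O(1/d).
\end{equation}

\medskip
\noindent\textbf{Step 2: the product formula.}
We claim that
\begin{equation}\label{eq:Ebound}
E_v\leq\sum_{w\in S}E_w\leq 3\hh(x)+O(n/d).
\end{equation}
By~\eqref{eq:energy}, it is enough to find real numbers $I_w$ with $\sum_wI_w=0$ such that
\begin{equation}\label{eq:Iw}
I_w\leq\iint k_w\,d\nu\,d\nu+O(n/d)\quad\text{for }w\in S,\qquad I_w\leq 3g_w\quad\text{for }w\notin S.
\end{equation}

\noindent\textbf{Case 1:} $x$ is separable over $L$.

Let $I_w=d^{-2}\sum_{y\neq y'}\log|y-y'|_w$, where the sum is over ordered pairs of distinct conjugates of $x$. These numbers sum to zero by the product formula. For $w\notin S$ we have $G_w=\log^+|\cdot|_w$, and so $I_w\leq 2g_w$. For $w\in S$ we have $k_w(y,y')\geq\log|y-y'|_w$ and $k_w(y,y)\geq\log\epsilon_w$, which gives~\eqref{eq:Iw}.

\noindent\textbf{Case 2:} $x$ is not separable over $L$.

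The monic minimal polynomial $Q$ of $x$ lies in $L[X^p]$. Let $\partial Q$ be obtained by applying $\partial$ to its coefficients. Then $\partial Q\neq 0$, since $Q$ is not a $p$th power, and $\deg(\partial Q)<d$. Thus $\partial Q(x)\neq 0$, and the product formula for the norm of this element shows that the numbers
\[I_w=\frac{1}{d}\int\log|\partial Q(y)|_w\,d\nu(y)\]
sum to zero.

If $w\notin S$, then the identity $\partial c=-c^2\partial(1/c)$ gives $|\partial c|_w\leq\max\{1,|c|_w\}^2$ on $L$. By Gauss's Lemma, the largest coefficient of $Q$ has absolute value $q^{dg_w}$. Hence $\log|\partial Q(y)|_w\leq 2dg_w+d\log^+|y|_w$, and $I_w\leq 3g_w$.

If $w\in S$, and $y$ is a conjugate of $x$, choose $\xi\in H_w$ with $|y-\xi|_w\leq\varrho_w(y)$. We may write $Q=\sum c_j(X-\xi)^{pj}$ with $c_j\in L(\xi)$. Since $\partial$ kills $p$th powers, $\partial Q=\sum(\partial c_j)(X-\xi)^{pj}$. By Lemma~\ref{lem:derivation},
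\[|\partial Q(y)|_w\leq C_w\max_j|c_j|_w\varrho_w(y)^{pj}=C_w\prod_{y'}\max\{|y-y'|_w,\varrho_w(y)\},\]
where $y'$ runs over the roots of $Q$ with multiplicity. Taking logarithms and integrating gives~\eqref{eq:Iw}, and so~\eqref{eq:Ebound} holds in both cases.

\medskip
\noindent\textbf{Step 3: the character sum.}
Define $t_0>1$ by $\log t_0=\ell\eta^{r-1}$. By the definition of $E_v$, there is a $t$ with $t_0^{1/2}<t<t_0$ such that
\[\sum_{D\in\Dcal_{v,t}}m_v(D)^2\ll E_v.\]
Lemma~\ref{lem:local}\eqref{item:cover} gives $\#\Dcal_{v,t}\ll 1$. By Lemma~\ref{lem:local}\eqref{item:norm} and~\eqref{eq:locconst}, the function $\chi_\phi$ is constant on each disk of radius $t$. It is a non-trivial character on $H_v\supseteq\phi[T_v]$, so $\int\chi_\phi\,d\mu_v=0$. Finally, the $\nu$-measure of the complement of the disks in $\Dcal_{v,t}$ is $-\sum_Dm_v(D)$. Therefore
\[\left|\int\chi_\phi\,d\nu\right|=\left|\int\chi_\phi\,dm_v\right|\leq 2\sum_{D\in\Dcal_{v,t}}|m_v(D)|\ll E_v^{1/2}.\]
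The proposition follows from~\eqref{eq:Ebound}, since $n/d\ll d^{-4/5}$.
\end{proof}

\section{Lower bounds for the canonical height}
\label{sec:global}

We now apply Proposition~\ref{prop:equi} to all of the points $\phi_b(x)$ with $b\in A_R$. The total error coming from their degrees is
\[\Sigma_R(x)=\sum_{0\neq b\in A_R}d(\phi_b(x))^{-2/5}.\]

\begin{proposition}\label{prop:gap}
There is a constant $c_0\in(0,1)$ with the following property. If $x\in\overline{L}$ and $R$ satisfy
\[R\geq c_0^{-1},\qquad R^{r+2}\hh(x)\leq c_0,\qquad\text{and}\qquad\Sigma_R(x)\leq c_0,\]
then $e_v(x)\gg R^{r-1}$ and $d(x)\gg R^r$.
\end{proposition}

\begin{proof}
Choose $\eta_1\in(0,\eta]$ such that $\eta_1/R\leq\rho_R$ for all $R\geq 1$, and say that a conjugate $y\in\CC_v$ of $x$ is \emph{close} if $\delta(y)<\eta_1/R$. By Lemma~\ref{lem:local}\eqref{item:delta}, every other conjugate has $G_v(y)\gg R^{-r}$. Since $\int G_v\,d\nu_x\leq\hh(x)$, we obtain
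\begin{equation}\label{eq:far}
\nu_x\{y\text{ not close}\}\ll R^r\hh(x)\leq c_0R^{-2}.
\end{equation}
For each close $y$, choose a lift $\tilde{y}$ and $z_y\in K$ with $\|\tilde{y}-z_y\|<\eta_1/R$. Then $\chi_\phi(\phi_b(y))=\chi(bz_y)$ for every $b\in A_R$.

For an additive subgroup $M\subseteq A_R$, set
\[\pi(M)=\nu_x\{y\text{ close}:\chi_\phi(\phi_b(y))=1\text{ for all }b\in M\}.\]
By the orthogonality of characters of $M$, and by~\eqref{eq:far},
\[\#M\cdot\pi(M)=\sum_{b\in M}\int_{\text{close}}\chi_\phi(\phi_b(y))\,d\nu_x(y)=1+\sum_{0\neq b\in M}\int\chi_\phi\,d\nu_{\phi_b(x)}+O(c_0).\]
We have $\hh(\phi_b(x))\leq R^r\hh(x)\leq c_0R^{-2}$, so Proposition~\ref{prop:equi} shows that the last sum is $O(c_0^{1/2}+\Sigma_R(x))$. If $c_0$ is small enough, we therefore have
\begin{equation}\label{eq:count}
\frac{1}{2\#M}\leq\pi(M)\leq\frac{2}{\#M}\qquad\text{for every subgroup }M\subseteq A_R.
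\end{equation}
Below we will assume that $R$ exceeds various constants, which we may do by decreasing $c_0$.

Fix $C_1>1$ such that $\#A_R>4\#A_{R/C_1}$ for all $R\geq C_1$. By~\eqref{eq:count} we have $\pi(A_{R/C_1})>\pi(A_R)$. So by Lemma~\ref{lem:dual} there is a close conjugate $y$ with
\[\rho_R<\dist(z_y,\Lambda')\leq\rho_{R/C_1}.\]
Let $z'\in\Lambda'$ realize this distance. Since $\|\tilde{y}-z_y\|<\rho_R$, we have $\|\tilde{y}-z'\|=|z_y-z'|_\infty$. Since $b_0z'\in\Lambda$, the element $b_0(\tilde{y}-z')$ is a lift of $\phi_{b_0}(y)$. Its norm is
\[|b_0(z_y-z')|_\infty=q^{-m},\qquad\text{where }m\in\ZZ\text{ and }q^m\asymp R.\]
This norm is less than $1$, so every other lift has norm at least $1$, and $\|\phi_{b_0}(y)\|=q^{-m}$. Lemma~\ref{lem:local}\eqref{item:norm} now gives the exact value
\begin{equation}\label{eq:value}
\log|\phi_{b_0}(y)|_v=\ell q^{-m(r-1)}.
\end{equation}
Let $e$ be the ramification index of $L_v(y)/L_v$. The left-hand side of~\eqref{eq:value} lies in $e^{-1}\ZZ$, and $\ell$ is a fixed positive rational number. So the largest power of $p$ dividing $e$ is $\gg q^{m(r-1)}\gg R^{r-1}$. This proves the first assertion.

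For the second, consider the roots $y'$ of the minimal polynomial of $y$ over $L_v$. This polynomial has degree at least $e$, and it divides the minimal polynomial of $x$ over $L$. Its roots therefore have total $\nu_x$-measure at least $e/d(x)$. Each of them satisfies~\eqref{eq:value}, and hence $\|\phi_{b_0}(y')\|\leq q^{-m}\ll 1/R$, by Lemma~\ref{lem:local}\eqref{item:norm}. Thus there is a constant $C_2\geq|b_0|_\infty$ such that $\|\phi_b(y')\|<\eta$ for every $b$ in the subgroup $M=b_0A_{R/C_2}$ of $A_R$. For these $b$ we have $\chi_\phi(\phi_b(y'))=1$, and so~\eqref{eq:far} and~\eqref{eq:count} give
\[\frac{e}{d(x)}\leq\pi(M)+O(R^{-2})\ll\frac{1}{R}.\]
We conclude that $d(x)\gg eR\gg R^r$.
\end{proof}

It remains to bound $\Sigma_R(x)$. The trivial inequality $d(\phi_b(x))\geq d(x)/|b|_\infty^r$ is of no use when $R^r$ is comparable to $d(x)$, and some multiples of $x$ may really have small degree. The next lemma shows that any saving of the following shape is enough, because there are few such multiples. Put
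\[\lambda=\frac{r^2}{r+2},\qquad\text{so that}\qquad r-\lambda=\frac{2r}{r+2}\geq\frac{6}{5}.\]

\begin{lemma}\label{lem:degrees}
Let $c>0$ and $R\geq 2$, and suppose that $d(\phi_b(x))\geq cR^r|b|_\infty^{-\lambda}$ for every non-zero $b\in A_R$. Then $\Sigma_R(x)\ll_cR^{-1/10}$.
\end{lemma}

\begin{proof}
Write $L_b=L(\phi_b(x))$ and $d_b=[L_b:L]$. If $d(x)\geq R^{r+3}$, then the trivial inequality gives $d_b\geq R^3$ for non-zero $b\in A_R$, and so $\Sigma_R(x)\ll R^{-1/5}$. We may therefore assume that $d(x)<R^{r+3}$.

Let $\epsilon=1/20$. Starting from $l=1$, replace $l$ by $lb$ whenever there is a non-zero $b\in A_R$ with $d_{lb}<R^{-\epsilon}d_l$. The process stops after at most $(r+3)/\epsilon$ steps. It produces a non-zero $l\in A$ with $|l|_\infty\leq R^{(r+3)/\epsilon}$, such that
\[[L_l:L_{lb}]\leq R^\epsilon\qquad\text{for every non-zero }b\in A_R.\]

Given such a $b$, let $\gfrak=bA+lA$, and let $g$ be a non-zero element of $\gfrak$ of least absolute value. Then $g\in A_R$, $|g|_\infty\ll\Nm\gfrak$, and $\Nm\gfrak\leq R$. Since $g$ is an $A$-linear combination of $b$ and $l$, we have $L_g\subseteq L_bL_l$. Since $L_{lb}\subseteq L_b\cap L_l$, we have $[L_bL_l:L_b]\leq[L_l:L_{lb}]\leq R^\epsilon$. It follows that
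\[d_b\geq R^{-\epsilon}d_g\gg_cR^{r-\epsilon}(\Nm\gfrak)^{-\lambda}.\]
Grouping the elements $b$ according to $\gfrak$, we obtain
\[\Sigma_R(x)\ll_cR^\epsilon\sum_{\substack{\gfrak\ni l\\ \Nm\gfrak\leq R}}\frac{R}{\Nm\gfrak}\left(R^r(\Nm\gfrak)^{-\lambda}\right)^{-2/5}.\]
The summand is a monotone function of $\Nm\gfrak$. Its values at $\Nm\gfrak=1$ and $\Nm\gfrak=R$ are $R^{1-2r/5}$ and $R^{-2(r-\lambda)/5}$, and both are at most $R^{-1/5}$ because $r\geq 3$. By the divisor bound there are $O(R^\epsilon)$ terms, so $\Sigma_R(x)\ll_cR^{2\epsilon-1/5}=R^{-1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\kappa=(r+2)/r$, so that $r/\kappa=\lambda$. We must show that $\Phi(x)=\hh(x)d(x)^\kappa$ is bounded away from zero on non-torsion points. As is usual in Lehmer-type arguments, we begin by passing to an extremal multiple. For non-torsion $x$ we have $\Phi(\phi_a(x))\geq|a|_\infty^r\hh(x)$, which tends to infinity with $|a|_\infty$. So $\Phi$ attains a minimum on the points $\phi_a(x)$ with $a\neq 0$, and we may replace $x$ by a point at which it does. The inequality $\Phi(\phi_b(x))\geq\Phi(x)$ then says that
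\begin{equation}\label{eq:minimal}
d(\phi_b(x))\geq d(x)|b|_\infty^{-\lambda}\qquad\text{for every non-zero }b\in A.
\end{equation}

Set $R=Cd(x)^{1/r}$, where the constant $C\geq 2$ is so large that the conclusion $d(x)\gg R^r$ of Proposition~\ref{prop:gap} is false. By~\eqref{eq:minimal}, Lemma~\ref{lem:degrees} applies with $c=C^{-r}$. So there is a constant $d_0$ such that, whenever $d(x)\geq d_0$, we have $R\geq c_0^{-1}$ and $\Sigma_R(x)\leq c_0$. The remaining hypothesis of Proposition~\ref{prop:gap} must then fail, which is to say that
\[\Phi(x)=C^{-r-2}R^{r+2}\hh(x)>c_0C^{-r-2}.\]
If $d(x)<d_0$, then the Northcott property gives a positive lower bound for $\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wild}]
Let $c_1$ be the constant in Theorem~\ref{th:main}, let $x$ be non-torsion, and set $R=Ce_v(x)^{1/(r-1)}$ for a large constant $C$. Suppose that $R^{r+2}\hh(x)\leq\min\{c_0,c_1\}$. For non-zero $b\in A$, Theorem~\ref{th:main} applied to $\phi_b(x)$ gives
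\[d(\phi_b(x))^{(r+2)/r}\geq\frac{c_1}{|b|_\infty^r\hh(x)}\geq R^{r+2}|b|_\infty^{-r},\]
that is, $d(\phi_b(x))\geq R^r|b|_\infty^{-\lambda}$. Lemma~\ref{lem:degrees} now yields $\Sigma_R(x)\ll C^{-1/10}$. So if $C$ is large enough, all of the hypotheses of Proposition~\ref{prop:gap} hold, and
\[e_v(x)\gg R^{r-1}=C^{r-1}e_v(x).\]
For large $C$ this is impossible. Hence $\hh(x)>\min\{c_0,c_1\}R^{-r-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almostall}]
At a prime which divides $a_r$ but not $a_{r-1}$, the module $\phi$ has stable reduction of rank $r-1$, and so Theorem~\ref{th:main} applies. Now fix $a_r\neq 0$ of degree at most $n$, and let $k$ be the degree of its radical. The proportion of the polynomials $a_{r-1}$ of degree at most $n$ which are divisible by this radical is $q^{-k}$. For any fixed $k_0$, the number of $a_r$ with $k\leq k_0$ grows at most polynomially in $n$, because only finitely many primes can divide them. So the upper limit of the proportion of exceptional tuples is at most $q^{-k_0}$, for every $k_0$.
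\end{proof}

\begin{remark}\label{rem:sharp}
Division points limit the possible exponents. Take a non-torsion $x_0\in L\cap\Ocal_v$, let $a=T_v^n$, and choose $x$ with $\phi_a(x)=x_0$. Then $\hh(x)=|a|_\infty^{-r}\hh(x_0)$ and $d(x)\leq|a|_\infty^r$, so the exponent in Theorem~\ref{th:main} cannot be less than $1$.

The data in Theorem~\ref{th:tate} are defined over a fixed finite extension $L'$ of $L_v$, and $x_0=\exp_\Lambda(u_0)$ for some $u_0\in L'\cap\Ocal_v$. Every conjugate of $x$ has the form $\exp_\Lambda(u+u')$, where $\psi_a(u)=u_0$ and $\psi_a(u')\in\Lambda$. Here $u$ is unramified over $L'$, since $i(a)$ is a unit at $v$, while $u'$ has degree at most $|a|_\infty^{r-1}$ over $L'$. Thus $e_v(x)\ll|a|_\infty^{r-1}$, and the exponent in Theorem~\ref{th:wild} cannot be less than $r/(r-1)$.
\end{remark}

\end{document}
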